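\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\classNP}{{\sf NP}}
\newcommand{\classPSPACE}{{\sf PSPACE}}
\newcommand{\Divorce}{{\sc DivorceSM}}

\begin{document}

\title{Knuth's Divorce Dynamics:\\ Reaching a Stable Marriage is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We study the divorce dynamics that Knuth introduced in 1976 for the stable marriage problem with $n$ men and $n$ women. In each step the two agents of a blocking pair marry, and the two partners they leave behind marry each other. There are matchings from which no stable matching can be reached in this way. The complexity of recognizing them has remained open, with \classNP-hardness known only for incomplete preference lists.

We show that the problem is \classPSPACE-complete for complete strict lists, even in markets with exactly two stable matchings. Moreover, when a stable matching can be reached, the shortest sequence of divorces may have length $2^{\Omega(n)}$. Hardness and the exponential lower bound also hold for incomplete lists of constant length.

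The number two is tight. If lists are complete and the stable matching is unique, then at most $n^2$ divorces lead to it from every initial matching.
\end{abstract}

\section{Introduction}

Stable matching is the standard model for assigning two groups of agents to each other when both groups have preferences. In the stable marriage problem, each of $n$ men and $n$ women ranks the members of the other side. A man and a woman block a matching if they would both rather be together than with their assigned partners, and a matching that nobody blocks is stable. A central authority can always find a stable matching efficiently~\cite{GaleS62}. Without such an authority, the natural process is to let blocking pairs act, one at a time.

In this paper we consider the original version of this process, due to Knuth~\cite{Knuth76}. When a blocking pair marries, the two abandoned partners marry each other, so that everyone is matched at all times. Such a step is called a \emph{divorce}. It models markets in which no position may remain vacant and a reassignment must take the form of an exchange. Knuth observed that divorces can cycle, and he asked two questions. Is there a sequence of divorces from every matching to a stable one? If so, is there a short one?

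Tamura~\cite{Tamura93} and Tan and Su~\cite{TanS95} answered the first question in the negative. This leaves the problem of deciding whether a \emph{given} matching can reach stability, whose complexity is posed as an open problem in~\cite{Manlove13,CechlarovaCM19}. The best result so far is due to Chen~\cite{Chen19}, who placed the problem in \classPSPACE\ and proved \classNP-hardness for incomplete preference lists. She left open whether it belongs to \classNP, and whether a successful sequence can always be chosen to have polynomial length. For complete lists, the setting of Knuth's questions, we know of no earlier hardness result.

We settle these questions with an idea that Hoefer and Wagner~\cite{HoeferW14} developed for coalition formation with correlated preferences. They represent a state by markings on a \emph{movement graph}. If every new marking is generated from a single old one, markings travel along an acyclic graph and short paths to stability exist. If a generation rule may have two markings as its precondition, all paths to stability can be exponentially long. We show that both phenomena arise in Knuth's dynamics, and that the second is strong enough to simulate a Turing machine.

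\subsubsection*{Contribution and Outline}
Section~\ref{sec:prelim} defines the problem and describes divorces in terms of markings.

In Section~\ref{sec:unique} we consider markets with a unique stable matching. Here the movement graph is acyclic. We use it to construct a sequence of at most $n^2$ divorces from any initial matching to the stable one (Theorem~\ref{thm:unique}). Thus, both of Knuth's questions have a positive answer in these markets.

In Section~\ref{sec:two} we show that a second stable matching suffices to make the problem \classPSPACE-complete (Theorem~\ref{thm:main}) and shortest sequences exponentially long (Corollary~\ref{cor:long}). In particular, the problem is not in \classNP\ unless $\classNP=\classPSPACE$. The difficulty with complete lists is that every blocking pair can be resolved, whatever couple this forces upon the abandoned partners. We therefore introduce \emph{ring markets}, in which all divorces available in a large family of matchings are described by one generation rule and one deletion rule.

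In Section~\ref{sec:incomplete} we extend hardness and the exponential lower bound to lists of constant length (Theorem~\ref{thm:short}), for which \classNP-hardness was shown in~\cite{Chen19}. We do not determine the complexity of deciding whether \emph{all} matchings of a given market can reach stability.

\subsubsection*{Related Work}
Background on stable marriage can be found in~\cite{GusfieldI89,Manlove13}. Tamura~\cite{Tamura93} gave a market with a matching that cannot reach stability for every $n\ge 4$, and Tan and Su~\cite{TanS95} showed that there is none for $n\le 3$. Both papers also give algorithms that turn any matching into a stable one, but these use operations other than divorces. A small variation of Tamura's example is one of our gadgets. Besides the results above, Chen~\cite{Chen19} showed that for incomplete lists the problem is {\sf W[1]}-hard in the number of divorces, and fixed-parameter tractable in this number together with the list length. Her reductions use unacceptable pairs to rule out unwanted divorces.

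The situation is different if the abandoned partners become single. Then a stable matching can be reached from every matching in polynomially many steps~\cite{RothVV90,AckermannGMRV11}, although random sequences can take exponential time~\cite{AckermannGMRV11,Rudov24}. If agents can only match with partners nearby in a social network, reaching stability is \classNP-hard to decide and may need exponentially many steps~\cite{HoeferW17}. The movement graph of~\cite{HoeferW14} generalizes a construction of Hoefer~\cite{Hoefer13} for this local model. We take the approach from these papers, but their theorems rely on correlated preferences and do not apply here. Our movement graph in Section~\ref{sec:unique} is the one that underlies the rotations of Irving and Leather~\cite{IrvingL86}.

\classPSPACE-completeness is known for questions about sink equilibria in several classes of games, including many-to-one markets~\cite{MirrokniS09}. It is also known for transforming one perfect matching of a graph into another by exchanging two edges at a time~\cite{BonamyBHIKMMW19}. In the latter problem there are no preferences, every step is reversible, and the complete bipartite case is trivial.

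\subsection{Preliminaries}
\label{sec:prelim}

A \emph{market} consists of a set $U$ of $n$ men and a set $W$ of $n$ women. Each agent has a strict preference list, which contains all agents of the other side except in Section~\ref{sec:incomplete}. A \emph{state} is a perfect matching $M$ between $U$ and $W$. A pair $\{u,w\}\notin M$ \emph{blocks} $M$ if $u$ prefers $w$ to his wife $M(u)$ and $w$ prefers $u$ to her husband $M(w)$. A state is \emph{stable} if no pair blocks it.

\subsubsection*{Divorces}
To \emph{resolve} a blocking pair $\{u,w\}$ means to replace the couples $\{u,M(u)\}$ and $\{M(w),w\}$ by $\{u,w\}$ and $\{M(w),M(u)\}$. This step is a \emph{divorce}. In the problem \Divorce\ we are given a market and a state $M_0$, and we ask whether some sequence of divorces leads from $M_0$ to a stable state. The problem is in \classPSPACE~\cite{Chen19}, because the divorces can be guessed one by one while storing only the current state.

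\subsubsection*{Markings}
We will fix a stable matching $\mu$ and write its couples as $\{u_i,w_i\}$, where $i$ ranges over a set of $n$ \emph{vertices}. A state is then a permutation $\pi$ of the vertices, with $u_i$ married to $w_{\pi(i)}$. Vertex $i$ is \emph{marked} if $\pi(i)\neq i$. By a \emph{cycle} of the state we mean a cycle of $\pi$ of length at least two. Let $i$ be marked. We use three kinds of divorces.
\begin{itemize}
\item Resolving $\{u_i,w_i\}$ cuts $i$ out of its cycle. If the cycle has length two, it disappears.
\item Resolving $\{u_i,w_j\}$ for an unmarked $j$ inserts $j$ into the cycle between $i$ and $\pi(i)$.
\item Resolving $\{u_i,w_j\}$ for a vertex $j$ on another cycle merges the two cycles.
\end{itemize}

\section{Unique Stable Matching}
\label{sec:unique}

In this section we show that a market can only have a matching that fails to reach stability if it has several stable matchings.

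\begin{theorem}\label{thm:unique}
If a market with complete lists has a unique stable matching, then from every state there is a sequence of at most $n^2$ divorces that leads to it. Such a sequence can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $\mu$ be the stable matching. In a given state, an agent is \emph{up} if it prefers its current partner to its partner in $\mu$, and \emph{down} if the opposite holds. Both agents of a marked vertex $i$ are either up or down, and $\{u_i,w_i\}$ blocks if and only if both are down. As $\mu$ is stable, two agents who are up are never married to each other. We call a state \emph{clean} if no couple of $\mu$ blocks it.

\begin{lemma}\label{lem:types}
On every cycle of a clean state, either all women are up and all men are down (a \emph{$W$-cycle}), or all men are up and all women are down (a \emph{$U$-cycle}).
\end{lemma}
\begin{proof}
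Suppose some man $u_i$ on the cycle is down. Since the state is clean, $w_i$ is up, so her husband $u_{\pi^{-1}(i)}$ is down. Repeating this argument around the cycle shows that it is a $W$-cycle. If no man is down, then all men are up and their wives are down.\qed
\end{proof}

We now define the movement graph on the set of vertices. For a vertex $i$, consider the women $w_j$ who prefer $u_i$ to $u_j$. If there is such a woman, let $w_{f(i)}$ be the one that $u_i$ likes best, and add the edge $(i,f(i))$. Note that $f(i)\neq i$. The next lemma is a standard fact about rotations~\cite{IrvingL86}.

\begin{lemma}\label{lem:dag}
The movement graph is acyclic.
\end{lemma}
\begin{proof}
Suppose $Z$ is the vertex set of a directed cycle. Let $\nu\neq\mu$ marry $u_i$ to $w_{f(i)}$ for $i\in Z$, and to $w_i$ for $i\notin Z$. No woman is down in $\nu$. So if $\{u_i,w_j\}$ blocks $\nu$, then $w_j$ prefers $u_i$ to $u_j$. For $i\in Z$ this contradicts the choice of $f(i)$, and for $i\notin Z$ it contradicts the stability of $\mu$. Hence $\nu$ is a second stable matching, a contradiction.\qed
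\end{proof}

Let the \emph{height} of $i$ be the number of edges on the maximal path $i,f(i),f(f(i)),\ldots$ in the movement graph. It is at most $n-1$. We start with Phase~1 and alternate between two phases until no cycle is left.
\begin{description}
\item[\bf Phase 1] As long as some couple of $\mu$ blocks the state, resolve it.
\item[\bf Phase 2] If there is a $W$-cycle, choose a vertex $i$ of minimum height among all vertices on $W$-cycles, and resolve $\{u_i,w_{f(i)}\}$. If there are only $U$-cycles, do the same with the roles of men and women exchanged, using the movement graph defined for the women.
\end{description}
A \emph{round} consists of Phase~2 and the subsequent Phase~1. Every round starts in a clean state. By symmetry it suffices to analyze a round in which $i$ lies on a $W$-cycle.

The wife of $u_i$ is up, so $j=f(i)$ is defined and $i$ has height at least $1$. Since $j$ has smaller height than $i$, it does not lie on a $W$-cycle. This has two consequences. First, $w_j$ is not up, so she prefers $u_i$ to her husband. Second, $w_j$ is not the wife of $u_i$, so by definition of $f$ he prefers $w_j$ to his wife. Hence $\{u_i,w_j\}$ is indeed a blocking pair.

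If $j$ lies on a $U$-cycle, the divorce merges two cycles. Phase~1 never creates a cycle, so the round reduces the number of cycles.

Otherwise $j$ is unmarked and is inserted into the cycle $C$ of $i$. All other cycles stay unchanged during the round. We claim that, as long as $C$ exists, $w_j$ is married to $u_i$ and all women on $C$ are up, with the possible exception of the wife of $u_j$. This holds after the insertion. Whenever it holds, the only couple of $\mu$ that can block is $\{u_k,w_k\}$ with $k=\pi(j)$. If $k=i$, resolving it makes $C$ disappear. If $k\neq i$, resolving it removes $k$ and marries $u_j$ to $w_{\pi(k)}$, and all other women on $C$ keep their husbands. This proves the claim. At the end of the round, $C$ has thus disappeared, or it contains $j$ and is a $W$-cycle by Lemma~\ref{lem:types}.

Consequently, a round that does not reduce the number of cycles preserves the type of every cycle, and the next round chooses a vertex of smaller height in the same movement graph. Among any $n-1$ consecutive rounds, one must therefore reduce the number of cycles. There are at most $n/2$ cycles initially, so there are at most $n(n-1)/2$ rounds. Each round has one divorce in Phase~2, which creates at most one marking. Each divorce in Phase~1 removes a marking, so there are at most $n+n(n-1)/2$ of those. In total we use at most $n^2$ divorces, and the final state is $\mu$. We can compute $\mu$ by the Gale-Shapley algorithm~\cite{GaleS62}, and all remaining choices by inspecting the lists.\qed
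\end{proof}

\section{Two Stable Matchings}
\label{sec:two}

\subsection{Ring Markets}
\label{sec:ring}

When a vertex is inserted between $i$ and $\pi(i)$, the man $u_i$ compares a new woman with his current wife $w_{\pi(i)}$. Whether the step is possible thus depends on two markings. The following markets turn this observation into an explicit rule.

\begin{definition}\label{def:ring}
A \emph{ring} is a finite set $R$ of vertices placed on a circle, together with disjoint sets $N_i,K_i\subseteq R\setminus\{i\}$ for every $i\in R$. We call them the \emph{successors} and the \emph{keys} of $i$. The \emph{ring market} has a man $u_i$ and a woman $w_i$ for every $i\in R$. The list of $u_i$ consists of
\begin{enumerate}
\item $w_i$, followed by
\item the women $w_j$ with $j\notin N_i\cup K_i\cup\{i\}$, in any order, followed by
\item the women $w_j$ with $j\in N_i\cup K_i$, in clockwise order starting from $i$.
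\end{enumerate}
The list of $w_j$ consists of
\begin{enumerate}
\item the men $u_i$ with $j\in N_i$, in counterclockwise order starting from $j$, followed by
\item $u_j$, followed by
\item the remaining men, in counterclockwise order starting from $j$.
\end{enumerate}
\end{definition}

The matching $\mu=\{\{u_i,w_i\}\mid i\in R\}$ gives every man his first choice and is stable. Now let $S\subseteq R$ with $|S|\ge 2$. For $j\in R$, let $p(j)$ and $s(j)$ be the first vertices of $S\setminus\{j\}$ that we meet when walking from $j$ counterclockwise and clockwise, respectively. The state $M_S$ marries $u_i$ to $w_{s(i)}$ for $i\in S$, and to $w_i$ for $i\notin S$. So $S$ is its set of marked vertices. For $|S|\le 1$ we set $M_S=\mu$.

\begin{lemma}\label{lem:ring}
For $|S|\ge2$, the divorces available in $M_S$ are exactly the following.
\begin{description}
\item[\bf Deletion] If $j\in S$ and $j\notin N_{p(j)}$, then $\{u_j,w_j\}$ blocks, and resolving it yields $M_{S\setminus\{j\}}$.
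\item[\bf Generation] If $j\notin S$, $j\in N_{p(j)}$ and $s(j)\in N_{p(j)}\cup K_{p(j)}$, then $\{u_{p(j)},w_j\}$ blocks, and resolving it yields $M_{S\cup\{j\}}$.
\end{description}
\end{lemma}

\begin{proof}
A man $u_i$ with $i\notin S$ has his first choice and is in no blocking pair. So let $i\in S$ and $k=s(i)$. We check the pairs $\{u_i,w_j\}$ with $j\neq k$.

First, let $j=i$. The man prefers $w_i$ to his wife. The woman is married to $u_{p(i)}$, and she prefers $u_i$ if and only if $i\notin N_{p(i)}$. The divorce marries $u_{p(i)}$ to $w_k$ and yields $M_{S\setminus\{i\}}$.

Second, let $j$ lie on the clockwise way from $i$ to $k$. Then $j\notin S$, $p(j)=i$ and $s(j)=k$. The woman is married to $u_j$, so she prefers $u_i$ if and only if $j\in N_i$. In this case $w_j$ is in the third part of the list of $u_i$. As $j$ comes before $k$, he prefers $w_j$ to $w_k$ if and only if $k\in N_i\cup K_i$. The divorce marries $u_j$ to $w_k$ and yields $M_{S\cup\{j\}}$.

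Third, let $j$ lie on the clockwise way from $k$ to $i$. If $j\in N_i$, then $w_k$ is in the second part of the list of $u_i$, or she precedes $w_j$ in the third part. Either way he prefers his wife. If $j\notin N_i$, then $u_i$ is in the third part of the list of $w_j$. Her husband is $u_j$ or $u_{p(j)}$, and walking counterclockwise from $j$ we meet $p(j)$ before $i$. Either way she prefers her husband. So the pair does not block.\qed
\end{proof}

Starting from some $M_S$, we can thus describe all sequences of divorces as operations on $S$. Our first ring shows that Theorem~\ref{thm:unique} needs its hypothesis. It is Tamura's example~\cite{Tamura93}, as presented in~\cite{Chen19}, with the first two entries of each woman's list exchanged. The \emph{oscillator} $O$ has vertices $o_0,o_1,o_2,o_3$ in clockwise order, with indices modulo~$4$. Vertex $o_i$ has successors $o_{i+1}$ and $o_{i+3}$ and no keys. Writing only the indices, the lists are
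\[
u_{o_i}:\; i \succ i+2 \succ i+1 \succ i+3, \qquad\quad
w_{o_i}:\; i-1 \succ i+1 \succ i \succ i+2\enspace.
\]

\begin{proposition}\label{prop:osc}
In the oscillator, every state that can be reached from $M_{\{o_0,o_1\}}$ has a blocking pair.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:ring}. For $S=\{o_i,o_{i+1}\}$, each marked vertex is a successor of the other, so no deletion is possible. Vertex $o_{i+2}$ can be generated, whereas $o_{i+3}$ is not a successor of $o_{i+1}$. For $S=\{o_i,o_{i+1},o_{i+2}\}$, vertex $o_i$ is neither a successor nor a key of $o_{i+2}$. Hence $o_{i+3}$ cannot be generated, and the only step is the deletion of $o_i$. So the dynamics run through these eight sets forever.\qed
\end{proof}

\subsection{Reaching a Stable Matching}
\label{sec:hard}

\begin{theorem}\label{thm:main}
\Divorce\ is \classPSPACE-complete, even for markets with complete strict lists and exactly two stable matchings. The same holds for deciding whether the man-optimal stable matching can be reached.
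\end{theorem}

We reduce from a folklore problem about recurrences. Let $\Sigma$ be a finite alphabet with a special symbol $\top$, and let $F:\Sigma\times\Sigma\to\Sigma$ satisfy $F(\top,b)=\top$ for all $b$. A word $x_1\ldots x_L$ over $\Sigma\setminus\{\top\}$ with $L\ge 2$ defines an infinite sequence by
\begin{equation}\label{eq:rec}
x_{t+1}=F(x_t,\,x_{t+1-L}) \qquad\text{for } t\ge L\enspace.
\end{equation}
Let $T$ be the first index with $x_T=\top$, and $T=\infty$ if there is none. Note that $x_t=\top$ for all $t\ge T$. The following lemma is obtained by writing the configurations of a Turing machine one after another. Its proof is in the appendix.

\begin{lemma}\label{lem:rec}
\begin{enumerate}
\item[(a)] There are fixed $\Sigma$ and $F$ for which it is \classPSPACE-hard to decide whether a given word has $T<\infty$.
\item[(b)] There are fixed $\Sigma$ and $F$ such that for every $L\ge 3$ some word of length $L$ has $2^{L-2}\le T<\infty$.
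\end{enumerate}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
Both problems are in \classPSPACE. For hardness we build a ring in which an arc of markings holds the last $L$ symbols of the sequence. The newest and the oldest marking of the arc are consecutive on the cycle of the state, so together they can generate the next symbol. Next to this ring we place an oscillator, which prevents stability until $\top$ has been generated.

\medskip\noindent\emph{Construction.}
The ring $R$ has $2L$ \emph{layers} in clockwise order, and layer numbers are taken modulo $2L$. Layer $\ell$ begins with an \emph{eraser} $e_\ell$. It continues with the \emph{data vertices} $(\ell,a,b)$ for all $a,b\in\Sigma$, in any order. We call $a$ the \emph{value} of the vertex, and we think of $b$ as a guess for the second argument of $F$. Erasers have no successors and no keys. For $i=(\ell,a,b)$ we set
\begin{align*}
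N_i&=\{e_{\ell+1}\}\cup\{(\ell+1,\,F(a,b),\,c)\mid c\in\Sigma\}\enspace,\\
K_i&=\{(\ell+1-L,\,b,\,c)\mid c\in\Sigma\}\enspace.
\end{align*}
Since $L\ge2$, the layers $\ell$, $\ell+1$ and $\ell+1-L$ are distinct. Let $z=(0,\top,\top)$.

Our market is the union of the ring markets of $R$ and $O$. Every agent appends the agents it is missing to the end of its list, in any order. There is one exception: $u_{o_0}$ ranks $w_z$ directly after $w_{o_0}$, and $w_z$ ranks $u_{o_0}$ directly after $u_z$. The market has $n=2L(|\Sigma|^2+1)+4$ men and can be built in polynomial time. Let $\mu$ consist of the couples $\{u_i,w_i\}$ with $i\in R\cup O$. For $S\subseteq R$ and $Q\subseteq O$, let $M_{S,Q}$ be the state that equals $M_S$ on $R$ and $M_Q$ on $O$. The relative order of agents within a ring is unchanged, so in $M_{S,Q}$ the blocking pairs within each ring are given by Lemma~\ref{lem:ring}.

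Choose $x_t\in\Sigma$ arbitrarily for $t\le0$, and define
\[
v_t=(t,\,x_t,\,x_{t+1-L})\ \text{ for } t\ge1, \qquad S_t=\{v_{t+1-L},\ldots,v_t\}\ \text{ for } t\ge L\enspace.
\]
By~\eqref{eq:rec}, for $t\ge L$ the vertex $v_{t+1}$ is a successor of $v_t$ and $v_{t+1-L}$ is a key of $v_t$. The initial state is $M_0=M_{S_L,\{o_0,o_1\}}$.

\medskip\noindent\emph{There are exactly two stable matchings.}
Consider a stable matching, with permutation $\pi$. Each woman $w_j$ is the first choice of $u_j$, so she likes her husband at least as much as $u_j$. Hence $\pi(i)\in N_i\cup\{i\}$ for all $i$, and in particular all erasers are fixed by $\pi$. If a data vertex $i$ in layer $\ell$ had $\pi(i)\in N_i$, then $\{u_i,w_{e_{\ell+1}}\}$ would block, because $e_{\ell+1}$ is the first successor of $i$ in clockwise order. So $\pi$ is the identity on $R$. If $\pi(o_i)=o_{i+3}$, then $u_{o_i}$ blocks with $w_{o_{i+1}}$, who ranks him first. So on $O$ the permutation is either the identity or the shift $o_i\mapsto o_{i+1}$.

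The first option is $\mu$, which gives all men their first choice. It is stable and man-optimal. In the second option the men of $R$ and the women of $O$ have their first choices, and the women of $R$ prefer their husbands to all men of $O$. So it is stable as well.

\medskip\noindent\emph{If $T<\infty$, then $\mu$ can be reached.}
Let $t\ge L$. In $S_t$, the next marking after $v_t$ is its key $v_{t+1-L}$, and its successor $v_{t+1}$ lies in between. So we can generate $v_{t+1}$. All successors of $v_{t+1}$ lie in layer $t+2\not\equiv t+1-L$, so we can then delete $v_{t+1-L}$ and obtain $S_{t+1}$.

We continue in this way, leaving the oscillator untouched, until $t$ is a multiple of $2L$ with $t\ge T+2L$. Then $v_t=z$. Both $e_0$ and $z$ are successors of $v_{t-1}$, so we can generate $e_0$ between $v_{t-1}$ and $z$. Now $w_z$ is married to $u_{e_0}$. As $z\notin N_{e_0}$, she ranks him below $u_z$ and thus below $u_{o_0}$. The following three divorces are therefore possible in turn.
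\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c|c|c|c|}\hline
blocking pair & his wife & her husband & second new couple\\\hline
$\{u_{o_0},w_z\}$ & $w_{o_1}$ & $u_{e_0}$ & $\{u_{e_0},w_{o_1}\}$\\
$\{u_{o_1},w_{o_1}\}$ & $w_{o_0}$ & $u_{e_0}$ & $\{u_{e_0},w_{o_0}\}$\\
$\{u_{o_0},w_{o_0}\}$ & $w_z$ & $u_{e_0}$ & $\{u_{e_0},w_z\}$\\\hline
\end{tabular}
\end{center}
In the last two rows the man obtains his first choice, and the woman leaves a man from the other ring. The resulting state is $M_{S_t\cup\{e_0\},\,\emptyset}$. Since $e_0$ has no successors, the marking that follows it can always be deleted. Repeating this deletion leads to $\mu$.

\medskip\noindent\emph{If a stable state can be reached, then $T<\infty$.}
An arbitrary sequence of divorces may generate wrong guesses and destroy parts of the arc. We show that it never generates a wrong value. For an integer $r\ge1$, call $S\subseteq R$ \emph{$r$-valid} if
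\begin{enumerate}
\item[(i)] all vertices of $S$ lie in the layers $r,\ldots,r+L$, and
\item[(ii)] for $r\le t\le r+L$, every data vertex of $S$ in layer $t$ has value $x_t$.
\end{enumerate}
The initial set $S_L$ is $1$-valid.

\begin{lemma}\label{lem:valid}
A deletion or generation step turns an $r$-valid set into a set that is $r$-valid or $(r+1)$-valid.
\end{lemma}
\begin{proof}
This is clear for deletions. Suppose $j$ is generated between $i=p(j)$ and $k=s(j)$. As $i$ has a successor, it is a data vertex. So $i=(t,x_t,b)$ for some $t\in\{r,\ldots,r+L\}$ and $b\in\Sigma$. Let $k$ lie in layer $t'$ with $t'\in\{r,\ldots,r+L\}$. By Lemma~\ref{lem:ring}, $k$ is a successor or a key of $i$.

Suppose $k\in N_i$. Then $t'-(t+1)$ is a multiple of $2L$ between $-L-1$ and $L-1$, so $t'=t+1$. The vertex $j\in N_i$ precedes $k$ in this layer, so $k$ is not the eraser. Hence $k$ has value $F(x_t,b)$, and this equals $x_{t+1}$ by (ii). Now $j$ is the eraser or has the same value as $k$, and $S\cup\{j\}$ is $r$-valid.

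Suppose $k\in K_i$. Then $t'-(t+1-L)$ is a multiple of $2L$ between $-1$ and $2L-1$, so $t'=t+1-L$. From $t'\ge r$ and $t\le r+L$ we get $t'\in\{r,r+1\}$ and $t\ge L$. The key $k$ has value $b$, so $b=x_{t+1-L}$ by (ii). By~\eqref{eq:rec}, $j$ is the eraser of layer $t+1$ or has value $F(x_t,x_{t+1-L})=x_{t+1}$. Finally, no vertex on the clockwise way from $i$ to $k$ is in $S$, so $S$ lies in the layers $t',\ldots,t$. Since $t+1=t'+L$, the set $S\cup\{j\}$ is $t'$-valid.\qed
\end{proof}

Observe that in a state $M_{S,Q}$ with $z\notin S$, no blocking pair has its two agents in different rings. Indeed, $\{u_{o_0},w_z\}$ is the only such pair whose man can prefer the woman to his wife, and $w_z$ prefers her husband $u_z$.

Now consider any sequence of divorces from $M_0$, and note that $z\notin S_L$. Until $z$ is generated, every divorce is a deletion or generation step in one of the two rings, and by Proposition~\ref{prop:osc} every state has a blocking pair within $O$. A sequence that reaches a stable state must therefore generate $z$. Suppose this first happens in step $q$. By Lemma~\ref{lem:valid}, the resulting subset of $R$ is $r$-valid for some $r\le q+1$. Since $z$ has value $\top$, we have $x_t=\top$ for some $t\le r+L$. Thus
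\begin{equation}\label{eq:length}
T\le q+L+1\enspace.
\end{equation}

In summary, $\mu$ can be reached if $T<\infty$, and no stable state can be reached if $T=\infty$. The theorem follows from Lemma~\ref{lem:rec}(a).\qed
\end{proof}

The same construction gives an unconditional lower bound on the number of divorces.

\begin{corollary}\label{cor:long}
There is an infinite family of markets with complete lists and exactly two stable matchings, each with an initial state, such that a stable matching can be reached but only by sequences of $2^{\Omega(n)}$ divorces.
\end{corollary}

\begin{proof}
Apply the construction to the words of Lemma~\ref{lem:rec}(b). Then $n=\Theta(L)$ and $\mu$ can be reached. By~\eqref{eq:length}, every sequence to a stable state has at least $2^{L-2}-L-1$ steps.\qed
\end{proof}

\section{Incomplete Preferences}
\label{sec:incomplete}

In this section each agent lists only its \emph{acceptable} partners, and acceptability is mutual. Matchings and blocking pairs consist of acceptable pairs. Following~\cite{Chen19}, a blocking pair can be resolved only if the two abandoned partners are acceptable to each other. Hardness for this model is immediate from Theorem~\ref{thm:main}, but the long lists used there are not needed.

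\begin{theorem}\label{thm:short}
There is a constant $d$ such that \Divorce\ is \classPSPACE-complete for strict lists of length at most $d$. Moreover, there is an infinite family of such instances in which a stable matching can be reached, but only by sequences of $2^{\Omega(n)}$ divorces.
\end{theorem}

For the proof we remove all but a constant number of entries from each list in our construction. This creates no new divorces, so it only remains to preserve one sequence to $\mu$. The obstacle is the final part of the sequence, where a single eraser deletes $L$ markings. We replace it by a part that shortens the arc from both ends at the same speed. Details are given in the appendix.

With lists of length at most $d$ there are at most $d^n$ perfect matchings, and a shortest sequence visits none of them twice. Hence, in this case the lower bound is optimal up to the constant in the exponent.

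\clearpage
\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:rec}}

Let $D$ be a deterministic linear bounded automaton, that is, a one-tape Turing machine that never leaves the $L\ge3$ cells holding its input and two end markers. We write each configuration as a word of length $L+1$ over a finite alphabet $\Gamma$. There is one letter for each cell, which records its content and, if the head is on it, the state. The last letter is a separator $\#$. A halting configuration is repeated forever. Let $y_1y_2\ldots$ be the concatenation of all configurations of the run.

Each letter is determined by the letter at the same position in the previous configuration and by its two neighbors, and separators never change. So there is a function $\delta$, depending only on $D$, with
\[
y_t=\delta(y_{t-L-2},\,y_{t-L-1},\,y_{t-L}) \qquad\text{for } t\ge L+3\enspace.
\]
For $t\ge1$ let $\xi_t=(y_{t+L+1},\,y_{t+1},\,y_t)$, and define
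\[
F_0\bigl((a_1,a_2,a_3),(b_1,b_2,b_3)\bigr)=\bigl(\delta(a_3,a_2,b_1),\,b_1,\,a_2\bigr)\enspace.
\]
For $t\ge L$, the first component of $\xi_{t+1-L}$ is $y_{t+2}$. Therefore
\[
F_0(\xi_t,\xi_{t+1-L})=\bigl(\delta(y_t,y_{t+1},y_{t+2}),\,y_{t+2},\,y_{t+1}\bigr)=(y_{t+L+2},\,y_{t+2},\,y_{t+1})=\xi_{t+1}\enspace.
\]

Let $\Sigma=\Gamma^3\cup\{\top\}$. We set $F(a,b)=\top$ if $a=\top$, if $b=\top$, or if the first component of $a$ contains the accepting state. Otherwise $F(a,b)=F_0(a,b)$. The initial word is $\xi_1\ldots\xi_L$, which can be computed from the first two configurations. By induction, $x_t=\xi_t$ for all $1\le t<T$. If $D$ does not accept, then $\top$ is never produced. If $D$ accepts, the accepting state appears in $y_t$ for infinitely many $t$, and so $T<\infty$.

For (a) we use the fact that there is a fixed deterministic linear bounded automaton whose language is \classPSPACE-complete~\cite{GareyJ79}.

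For (b) let $D$ treat its $L-2$ input cells as a binary counter, increment it until it overflows, and then accept. On the all-zero input it makes at least $2^{L-2}$ steps, so the accepting state does not occur among the first $(L+1)2^{L-2}$ letters $y_t$. The first component of $\xi_{T-1}$ contains this state, so $T+L>(L+1)2^{L-2}$. This implies $T\ge 2^{L-2}$.\qed

\subsection{Proof of Theorem~\ref{thm:short}}

Membership in \classPSPACE\ holds as before. For hardness we take the market and the initial state from the proof of Theorem~\ref{thm:main}. For $i\in R$ let $\lambda(i)$ be its layer. We keep the order of all lists, but only the following pairs remain acceptable:
\begin{enumerate}
\item all pairs within $O$,
\item the three pairs $\{u_{o_0},w_z\}$, $\{u_{e_0},w_{o_1}\}$ and $\{u_{e_0},w_{o_0}\}$,
\item the pairs $\{u_i,w_j\}$ with $i,j\in R$ for which, modulo $2L$,
\[
\lambda(j)-\lambda(i)\in\{0,\,1,\,1-L,\,-L\} \quad\text{or}\quad \lambda(i)+\lambda(j)\in\{1-L,\,-L\}\enspace.
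\]
\end{enumerate}
Every list now has length at most $6(|\Sigma|^2+1)+2$, which is a constant. The matchings $M_0$ and $\mu$ consist of acceptable pairs, and $\mu$ is still stable.

A sequence of divorces from $M_0$ in the new market is also one in the complete market. Until $z$ is generated, each of its states has a blocking pair within $O$, and this pair is acceptable. So a sequence that reaches a stable state again generates $z$ and satisfies~\eqref{eq:length}. It remains to show that for $T<\infty$ we can reach $\mu$ using only acceptable couples. Both claims then follow from Lemma~\ref{lem:rec} as before.

In the states given by $S_t$ and $S_t\cup\{v_{t+1}\}$, all couples of $R$ have layer difference $0$, $1$, $1-L$ or $-L$. Generating $e_0$ creates couples with differences $1$ and $0$. The three divorces that stop the oscillator use the three pairs in item~2. So we can reach $M_{S_t\cup\{e_0\},\,\emptyset}$, where $t\ge T+2L$ is a multiple of $2L$. We then delete $z=v_t$. This gives the set $C_0$, where
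\[
C_q=\{v_{t+1-L+q},\ldots,v_{t-1-q}\}\cup\{e_{t-q}\}\enspace.
\]
The set $C_q$ has $L-1-2q$ data vertices. If it has at least one, then the man of $e_{t-q}$ is married to the woman of $v_{t+1-L+q}$. Their layers sum to $1-L$ modulo $2L$, so this couple is acceptable.

Suppose $C_q$ has at least two data vertices. Since $t-2-q\ge L$, both $e=e_{t-1-q}$ and $v_{t-1-q}$ are successors of $v_{t-2-q}$. So we can generate $e$ between $v_{t-2-q}$ and $v_{t-1-q}$, which creates couples with layer differences $1$ and $0$. As $e$ has no successors, we can delete the three markings that follow it.
\begin{itemize}
\item Deleting $v_{t-1-q}$ marries $u_e$ to the woman of $e_{t-q}$, with layer difference $1$.
\item Deleting $e_{t-q}$ marries $u_e$ to the woman of $v_{t+1-L+q}$, with layer sum $-L$.
\item Deleting $v_{t+1-L+q}$ gives the set $C_{q+1}$.
\end{itemize}
All these couples are acceptable. We repeat this until at most one data vertex remains. If none remains, the state is $\mu$. If one remains, deleting it yields $\mu$.\qed

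\end{document}
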